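# Categorial Lévy processes from one commuting square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhold, Lachs and Schürmann proved a Daniell–Kolmogorov theorem for monoidal categories with initial unit: every comonoidal system carries a Lévy process. We give a one-page existence proof. Once two endpoints are adjoined to the time axis, the only consistency check is that inserting two time points gives the same result in either order. The proof works for nonstationary systems over any linearly ordered set, and it does not need the tensor product to preserve inductive limits. Under the original hypotheses, we show that it produces exactly the original process.

## 1. Introduction

### Known results

The main theorem of Gerhold, Lachs and Schürmann [GLS, Theorem 4.20] is stated below as Theorem A. An earlier treatment is in [G, Chapter 2]. The proof follows the two inductive limits of Bhat and Skeide [BS] and has five stages.

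1. It constructs common refinements of factorizations in the time monoid (4.7 and 4.16 in [GLS]).
2. It defines iterated coproducts and refers to [BM] for their consistency (4.9).
3. It takes a first limit and shows that the result is a comonoidal system with invertible coproducts (4.11–4.14).
4. It builds a second inductive system (4.18), using an extension of Mac Lane's coherence theorem to inclusions (3.7).
5. It verifies the axioms for two increments by diagram chases, and states that the general case is similar (4.20).

I know of no other proof of the general theorem.

In concrete categories it is classical to take a single limit over finite sets of times; see [S] and [SV, §4]. Detailed versions are given by Floricel and Ketelboeter [FK] for C\*-algebras and by Floricel and Melanson [FM] for probability spaces. These also define iterated structure maps and prove their consistency for partitions of a fixed interval. They then need a second argument for partitions with different endpoints (see [FM, §§3–4]). A single inductive system also appears in [GLS, Theorem 4.21], where its limit is compared with the iterated limit but is not used to prove the theorem.

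### What is new

We also use finite sets of times. The simplification comes from two observations.

* **Enlarging an interval is a case of subdividing one.** Adjoin times $\pm\infty$ and assign the unit object to every unbounded interval. The unit is initial, so all new structure maps are forced and all new identities hold automatically. This removes the separate treatment of endpoints.
* **It suffices to insert one point at a time.** Two insertions commute directly by the axioms. This removes the iterated coproducts and the nested decompositions of partitions.

Independence of any number of increments then takes one line. Section 3 contains the whole existence proof, under weaker hypotheses than Theorem A. Section 4 recovers the particular formula of [GLS]. No result of [GLS] is used. Apart from the basic properties of inductive limits, we quote only Mac Lane's strictification theorem, in order to omit brackets.

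The two-parameter formulation goes back to Tsirelson [T]. Our diagram is a dual relative of the nerve of a category enriched in a semicartesian category, whose outer face maps use the terminal unit [LS]. Adjoining the endpoints corresponds to viewing that nerve as a bar construction with trivial coefficients.

## 2. Definitions and statements

Let $(\mathcal C,\otimes,E)$ be a monoidal category whose unit $E$ is initial. No symmetry is assumed. Every monoidal category is monoidally equivalent to a strict one [M, §XI.3, Theorem 1]. All notions below transport along monoidal equivalences, so we take $\mathcal C$ to be strict.

Write $1$ for identities and $u$ for the unique morphism from $E$ to any object. The *inclusions* are
$$\iota_i=u\otimes\cdots\otimes 1\otimes\cdots\otimes u\colon\ X_i\to X_1\otimes\cdots\otimes X_n .$$
Since $fu=u$ for every morphism $f$, we have
$$(f_1\otimes\cdots\otimes f_n)\,\iota_i=\iota_i f_i. \tag{1}$$
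Morphisms $f_i\colon X_i\to B$ are *independent* if some $k\colon X_1\otimes\cdots\otimes X_n\to B$ satisfies $k\iota_i=f_i$ for all $i$. Such a $k$ is an *independence morphism*.

(In [GLS] the hypothesis on $\mathcal C$ is also phrased as having natural maps $X\to X\otimes Y\leftarrow Y$ that are identities when the other factor is $E$. This is equivalent. For any $f\colon E\to Y$, naturality makes these maps equal to $1_X\otimes f$ on the left, and symmetrically on the right. Taking $X=E$ shows that the given map $E\to E\otimes Y=Y$ is the only morphism $E\to Y$.)

A **system** over a linearly ordered set $T$ consists of objects $A_{s,t}$ for $s\le t$, together with morphisms
$$\Delta_{r,s,t}\colon A_{r,t}\to A_{r,s}\otimes A_{s,t}\quad(r\le s\le t),\qquad \delta_t\colon A_{t,t}\to E,$$
such that, for $q\le r\le s\le t$,
$$(\Delta_{q,r,s}\otimes 1)\Delta_{q,s,t}=(1\otimes\Delta_{r,s,t})\Delta_{q,r,t}, \tag{C}$$
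$$(\delta_s\otimes 1)\Delta_{s,s,t}=1=(1\otimes\delta_t)\Delta_{s,t,t}. \tag{U}$$

A **Lévy process** on the system is a family $j_{s,t}\colon A_{s,t}\to B$, for $s\le t$, with the following properties.

* **(L1)** $j_{t,t}=u\delta_t$.
* **(L2)** $j_{s_1,t_1},\dots,j_{s_n,t_n}$ are independent whenever $s_1\le t_1\le s_2\le\dots\le s_n\le t_n$.
* **(L3)** For $r\le s\le t$, some independence morphism $k$ of $j_{r,s},j_{s,t}$ satisfies $k\Delta_{r,s,t}=j_{r,t}$.

The setting of [GLS] is the stationary case. Let $\mathbb S$ be a cancellative monoid, written additively but not necessarily commutative. Write $s\le t$ if $t=s+p$ for some $p$, and denote this unique $p$ by $t-s$. A *comonoidal system* over $\mathbb S$ consists of objects $A_t$ and morphisms $\Delta_{s,t}\colon A_{s+t}\to A_s\otimes A_t$ and $\delta\colon A_0\to E$ such that
$$A_{s,t}=A_{t-s},\qquad \Delta_{r,s,t}=\Delta_{s-r,\,t-s},\qquad \delta_t=\delta$$
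satisfy (C) and (U). Conditions (L1)–(L3) are then [GLS, Definition 4.5].

**Theorem A** (Gerhold–Lachs–Schürmann). *Suppose that $\le$ is a total order on $\mathbb S$, that $\mathcal C$ has inductive limits (directed colimits), and that $\otimes$ preserves them. Then every comonoidal system over $\mathbb S$ carries a Lévy process, constructed as follows.*

*Let $\mathscr A_t$ be the inductive limit, under refinement, of the objects $A_{p_1}\otimes\cdots\otimes A_{p_n}$ over all factorizations $t=p_1+\dots+p_n$ with $p_i\neq0$. Let $D_t\colon A_t\to\mathscr A_t$ be the canonical map, where $\mathscr A_0=E$ and $D_0=\delta$. Concatenation induces isomorphisms $m_{s,p}\colon\mathscr A_s\otimes\mathscr A_p\to\mathscr A_{s+p}$. The maps $m_{s,t-s}\iota_1$ form an inductive system, with limit $(i_t\colon\mathscr A_t\to\mathscr A)$. The process is*
$$j_{s,t}=i_t\,m_{s,t-s}\,\iota_2\,D_{t-s}. \tag{2}$$

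We deduce this from the following statement. A *cocone* on an inductive system is a family of morphisms into one object that is compatible with the connecting maps.

**Theorem B.** *Every system over a linearly ordered set $T$ determines an inductive system $F$, indexed by the finite subsets of $T$, with*
$$F\{t_0<\dots<t_n\}=A_{t_0,t_1}\otimes\cdots\otimes A_{t_{n-1},t_n}.$$
*Every cocone $(h_P\colon F(P)\to B)$ gives a Lévy process with $j_{s,t}=h_{\{s,t\}}$ for $s<t$. In particular, a Lévy process exists whenever $F$ has an inductive limit.*

## 3. Proof of Theorem B

### The inductive system

Adjoin new least and greatest elements $-\infty$ and $+\infty$ to $T$. For $s<t$, put $A_{s,t}=E$ if $s=-\infty$ or $t=+\infty$. If a triple $r<s<t$ involves a new point, then $A_{r,t}=E$, and we put $\Delta_{r,s,t}=u$. Identity (C) still holds for all $q<r<s<t$, because each new instance compares two morphisms out of $E$.

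The *gaps* of a finite set $P\subseteq T$ are the pairs $(a,b)$ of consecutive elements of $P\cup\{\pm\infty\}$. Put
$$F(P)=\bigotimes_{\text{gaps }(a,b)}A_{a,b},$$
with the factors in increasing order. The outer factors are $E$, so this is the object in the theorem, and $F(P)=E$ if $|P|\le1$.

A point $x\in T\setminus P$ lies in exactly one gap $(a,b)$. To *insert* $x$ is to apply $\Delta_{a,x,b}$ to that factor. This gives a morphism $F(P)\to F(P\cup\{x\})$. For distinct $x,y\in T\setminus P$, the square of insertions
$$
\begin{array}{ccc}
F(P)&\longrightarrow&F(P\cup\{x\})\\
\downarrow&&\downarrow\\
F(P\cup\{y\})&\longrightarrow&F(P\cup\{x,y\})
\end{array}
$$
commutes. If $x$ and $y$ lie in different gaps, this is functoriality of $\otimes$. If they lie in the same gap, it is (C).

For $P\subseteq Q$, define $\phi_{P,Q}\colon F(P)\to F(Q)$ by inserting the points of $Q\setminus P$ one at a time. Any two orders differ by adjacent transpositions, so the order does not matter. Hence $\phi_{Q,R}\phi_{P,Q}=\phi_{P,R}$ and $\phi_{P,P}=1$. Thus $F$ is an inductive system.

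Suppose $P$ is a nonempty set of consecutive elements of $Q$. Insert the other points working outwards from $P$. Each falls in an outer gap, so each insertion is $u\otimes1$ or $1\otimes u$. Therefore
$$\phi_{P,Q}=u\otimes 1_{F(P)}\otimes u\qquad\text{if $P$ is consecutive in $Q$}. \tag{3}$$

### The process

Let $(h_P)$ be a cocone, so that $h_Q\phi_{P,Q}=h_P$. Let $\varepsilon_{s,t}\colon A_{s,t}\to F\{s,t\}$ be $1$ if $s<t$ and $\delta_t$ if $s=t$. For $t_0\le\dots\le t_n$, put $P=\{t_0,\dots,t_n\}$. Then $F(P)=\bigotimes_i F\{t_{i-1},t_i\}$, and we define
$$j_{t_0,\dots,t_n}=h_P\,(\varepsilon_{t_0,t_1}\otimes\cdots\otimes\varepsilon_{t_{n-1},t_n}). \tag{4}$$
In particular, $j_{s,t}=h_{\{s,t\}}\varepsilon_{s,t}$.

**(L1)** holds because $h_{\{t\}}$ has source $E$ and so equals $u$.

**(L2)** By (1) and (3),
$$j_{t_0,\dots,t_n}\,\iota_i=h_P\,\iota_i\,\varepsilon_{t_{i-1},t_i}=h_P\,\phi_{\{t_{i-1},t_i\},P}\,\varepsilon_{t_{i-1},t_i}=j_{t_{i-1},t_i}.$$
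So (4) is an independence morphism for consecutive increments. It follows that
$$j_{s_1,t_1,\dots,s_n,t_n}\,(1\otimes u\otimes1\otimes\cdots\otimes u\otimes1)$$
is an independence morphism for $j_{s_1,t_1},\dots,j_{s_n,t_n}$.

**(L3)** We have
$$(\varepsilon_{r,s}\otimes\varepsilon_{s,t})\Delta_{r,s,t}=\phi_{\{r,t\},\{r,s,t\}}\,\varepsilon_{r,t}.$$
Indeed, if $r<s<t$, both sides are $\Delta_{r,s,t}$. If $r=s$ or $s=t$, both sides are $\varepsilon_{r,t}$ by (U). Composing with $h_{\{r,s,t\}}$ gives $j_{r,s,t}\Delta_{r,s,t}=j_{r,t}$. ∎

## 4. Proof of Theorem A

Existence is Theorem B with $T=\mathbb S$. It remains to check that the construction in Theorem A is well defined and that (2) is our process.

Let $\Pi_t$ be the set of finite subsets of $\mathbb S$ with minimum $0$ and maximum $t$. Taking partial sums identifies the factorizations of $t$ with $\Pi_t$, and refinement with inclusion. The refinement maps are composites of insertions, so they are the maps $\phi_{P,Q}$. Since $\Pi_t$ is cofinal among the finite subsets of $[0,t]$,
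$$\mathscr A_t=\varinjlim_{P\subseteq[0,t]}F(P).$$
Write $d^t_P\colon F(P)\to\mathscr A_t$ for the canonical maps. Then $D_t=d^t_{\{0,t\}}\varepsilon_{0,t}$.

Let $t=s+p$. The translation $x\mapsto s+x$ is an order isomorphism $[0,p]\to[s,t]$ that preserves differences. So $(P,Q)\mapsto P\cup(s+Q)$ identifies $\Pi_s\times\Pi_p$ with the cofinal subset $\{R\in\Pi_t:s\in R\}$. Moreover $F(P\cup(s+Q))=F(P)\otimes F(Q)$, compatibly with insertions. Since $\otimes$ preserves inductive limits, there is a unique isomorphism $m_{s,p}$ with
$$m_{s,p}\,(d^s_P\otimes d^p_Q)=d^t_{P\cup(s+Q)}\qquad(P\in\Pi_s,\ Q\in\Pi_p).$$
This is the concatenation isomorphism, written $\widetilde\Delta_{s,p}^{-1}$ in [GLS]. Composing with the two inclusions and using (1) and (3), we get
$$m_{s,p}\,\iota_1\,d^s_P=d^t_P,\qquad m_{s,p}\,\iota_2\,d^p_Q=d^t_{s+Q}. \tag{5}$$

The first identity says that $m_{s,p}\iota_1$ is the map of limits induced by $[0,s]\subseteq[0,t]$. These maps therefore form an inductive system. Every finite set lies in some $[0,t]$, so a cocone on this system is the same thing as a cocone on $F$. Hence the maps $h_P=i_td^t_P$, for any $t$ with $P\subseteq[0,t]$, exhibit $\mathscr A$ as the inductive limit of $F$.

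The second identity in (5), with $Q=\{0,p\}$, now gives
$$i_t\,m_{s,p}\,\iota_2\,D_p=i_t\,d^t_{\{s,t\}}\,\varepsilon_{s,t}=h_{\{s,t\}}\,\varepsilon_{s,t}.$$
So (2) is the Lévy process of Theorem B. ∎

## 5. Two complements

Neither complement is needed for the proofs above.

### Necessity of the cocone

In most examples independence morphisms are unique. In that case Theorem B describes all Lévy processes.

**Proposition.** *Suppose that a morphism out of a tensor product is determined by its composites with the inclusions. Then every Lévy process on a system comes from exactly one cocone on $F$.*

*Proof.* By the proof of (L2), $h_P$ must be the independence morphism of the increments over the inner gaps of $P$, or $u$ if $|P|\le1$. Define it so. We must show that $h_{P\cup\{x\}}\phi_{P,P\cup\{x\}}=h_P$ for $x\notin P$. This is automatic if $|P|\le1$.

Otherwise, compose both sides with the inclusion of $A_{a,b}$, where $(a,b)$ is an inner gap of $P$. The right side gives $j_{a,b}$. If $x$ lies in another gap, so does the left side, by (1). If $a<x<b$, the left side gives $k\Delta_{a,x,b}$, where $k$ is the restriction of $h_{P\cup\{x\}}$ to $A_{a,x}\otimes A_{x,b}$. This $k$ is the unique independence morphism of $j_{a,x},j_{x,b}$, so $k\Delta_{a,x,b}=j_{a,b}$ by (L3).

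The cocone returns the given $j_{s,t}$, by definition when $s<t$ and by (L1) when $s=t$. ∎

### Ore monoids

In [GLS, §4.7] it is noted that if $\delta$ and all the $\Delta_{s,t}$ are already invertible, then $(\mathbb S,\le)$ need only be directed. For completeness, here is a direct check.

Put $\alpha_{r,s,t}=\Delta_{r,s,t}^{-1}\iota_1$ and $\beta_{r,s,t}=\Delta_{r,s,t}^{-1}\iota_2$. Invert (C) with $q=0$ and compose with the three inclusions. This gives
$$\alpha_{0,s,t}\alpha_{0,r,s}=\alpha_{0,r,t},\qquad \alpha_{0,s,t}\beta_{0,r,s}=\beta_{0,r,t}\alpha_{r,s,t},\qquad \beta_{0,s,t}=\beta_{0,r,t}\beta_{r,s,t}.$$
By the first identity and (U), the maps $\alpha_{0,s,t}\colon A_s\to A_t$ form an inductive system. Given a cocone $(i_t)$ on it, put $j_{s,t}=i_t\beta_{0,s,t}$.

The other two identities show that $j_{r,t}\Delta_{r,s,t}^{-1}$ is an independence morphism for $j_{r,s},j_{s,t}$, which gives (L3). By induction, $j_{t_0,t_n}$ composed with the iterated $\Delta^{-1}$ is an independence morphism for $n$ consecutive increments. Then (L2) follows as in Section 3. Finally, (L1) holds because $A_0\cong E$ is initial.
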